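\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defin}{Definition}
\theoremstyle{definition}
\newtheorem{ques}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{SL_2(\mathbb{R})}

\title[A short proof of disjointness on Teichm\"uller discs]{A short proof of disjointness and equidistribution of circles on Teichm\"uller discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chaika and Hubert showed that, on almost every surface of every Teichm\"uller disc, the product of the flows in almost any $k$ directions is uniquely ergodic. They deduced that large circles equidistribute along a set of radii of density one. We give a short proof of these results. Apart from the theorem of Kerckhoff, Masur and Smillie, which is the case $k=1$, it relies only on textbook facts. It applies to every tuple of pairwise non-parallel uniquely ergodic directions. MSC classes: 37A10, 37A25, 37A30, 37E35.
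\end{abstract}

\maketitle

A flash of light is emitted from a point of a translation surface. Which points it eventually reaches is the subject of the illumination problem (see \cite{LMW}). One can also ask how the light is spread at a given large time. It then lies on a ``circle'' which the cone points have broken into many arcs. Chaika and Hubert \cite{CH} studied this question, which goes back to Boshernitzan and to Monteil \cite{Mon}. The purpose of this paper is to give a simpler proof of their results.

Let $(X,\omega)$, or just $\omega$, be a compact translation surface with area measure $\mu$ of total mass 1. Directions are unit vectors $\theta\in S^1\subset\R^2$, and $\lambda$ is the normalized Lebesgue measure on $S^1$. The unit speed flow in direction $\theta$ is written $F^t_{\theta,\omega}$ or $F^t_\theta$. ``Almost every $A\in\SL$'' refers to Haar measure. ``Almost every surface'' refers to an arbitrary $\SL$-invariant probability measure on a moduli space of translation surfaces.

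\begin{defin}[\cite{CH}]
We call $\omega$ \emph{weakly illuminated by circles} if to each $p\in X$ there corresponds a set $G_p\subset[0,\infty)$ of density 1 such that\footnote{Density 1 means that $G_p\cap[0,T]$ has length $T-o(T)$. Negative times give the same circles as positive ones. If $p$ is a cone point, the average is over all rays leaving $p$, with respect to normalized angle.}
$$\lim_{t\to\infty,\ t\in G_p}\int h(F^t_\theta p)\,d\lambda(\theta)=\int h\,d\mu\qquad\text{for every }h\in C(X).$$
\end{defin}

\begin{thm}[\cite{CH}]\label{thm:circles}
For every $\omega$ and almost every $A\in\SL$, the surface $A\omega$ is weakly illuminated by circles. So is almost every surface.
\end{thm}

\begin{cor}[\cite{CH}]\label{cor:dense}
On these surfaces, for all $p$ and $\epsilon>0$, some circle centered at $p$ is $\epsilon$-dense.
\end{cor}

Theorem \ref{thm:circles} is a consequence of the main theorem of \cite{CH}:

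\begin{thm}[\cite{CH}]\label{thm:main}
For every $\omega$ and almost every $A\in\SL$, the surface $A\omega$ has the following property:
\begin{itemize}
\item[(P)] for every $k\geq1$ and $\lambda^k$-almost every $(\theta_1,\dots,\theta_k)$, the flow $F_{\theta_1}\times\dots\times F_{\theta_k}$ is uniquely ergodic.
\end{itemize}
Almost every surface has property {\rm (P)} as well.
\end{thm}

\begin{cor}[\cite{CH}]\label{cor:iso}
On almost every surface, the set of directions whose flow is isomorphic to the vertical flow has measure zero.
\end{cor}

We prove a more precise statement, in which the directions are fixed in advance.

\begin{thm}\label{thm:fixed}
Let $\theta_1,\dots,\theta_k$ be pairwise non-parallel directions in which the flow on $\omega$ is uniquely ergodic. For almost every $A\in\SL$, the product of the unit speed flows on $A\omega$ in the directions of $A\theta_1,\dots,A\theta_k$ is uniquely ergodic.
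\end{thm}

We keep the general plan of \cite{CH}, which builds on \cite{Ch}: induct on $k$, let $\SL$ change the relative speeds of the flows, and use partial rigidity of the last flow. In \cite{CH} the rigidity times of the last flow are matched with times that are good for the other flows. This takes separate estimates for point and continuous spectrum, a matrix decomposition, an analysis of complex singularities, and a criterion about Markov operators. The rigidity times come from a Khinchin type theorem for cylinders \cite{MTW}.

Here no times are matched. The singular part of the spectrum of the last flow, eigenvalues included, lies in one Lebesgue null set $N$. By Fubini's theorem, for almost every $A$ the product of the other flows has no spectral mass on $N$, apart from the constants. The Riemann--Lebesgue lemma then gives decay of correlations along \emph{all} times, so any sequence of partial rigidity times will do. An elementary argument of Katok provides one.

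The tools have earlier sources. Katok's argument is from \cite{Ka} (see also \cite{Ry}). Step 2 of Proposition \ref{prop:criterion} adapts the classical proof that spectral disjointness implies disjointness \cite{HP}. Lemma \ref{lem:avoid} is in the spirit of Ryzhikov's observation that, for a flow with singular spectrum, the time $t$ map is spectrally disjoint from the time 1 map for almost every $t$ (see the introduction of \cite{DR}). The non-degeneracy behind Lemma \ref{lem:null} is the one used in ergodic theorems for dilated curves \cite{BF}. The deduction of Theorem \ref{thm:circles} is that of \cite{CH}, where its key step is credited to Gou\"ezel.

\subsection{Organization of the paper}
Section \ref{sec:background} fixes conventions and recalls standard facts. Section \ref{sec:reduction} derives Theorem \ref{thm:circles} and the corollaries from Theorem \ref{thm:main}. The new argument is in Section \ref{sec:criterion}, which gives a disjointness criterion, and Section \ref{sec:proof}, which verifies it. Appendix \ref{app:rigid} reproduces Katok's argument. No result of \cite{CH} is used.

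\section{Background}\label{sec:background}

General references are \cite{Zo} for translation surfaces and \cite{CFS,Gl} for ergodic theory. By a \emph{flow} we mean a Borel action of $\R$, defined on a Borel subset of a compact metric space and preserving a given probability measure. It is \emph{uniquely ergodic} if it preserves no other probability measure.

\subsection{Translation surfaces}
Let $\Sigma\subset X$ be the finite set of cone points. An orbit stops when it reaches $\Sigma$, and we view $F_\theta$ as a flow on the set of points whose orbit is defined for all $t\in\R$. Only countably many directions contain a saddle connection, and only countably many rays from a given point hit $\Sigma$. We use one deep result.

\begin{thm}[Kerckhoff--Masur--Smillie \cite{KMS}]\label{thm:kms}
On every translation surface, $F_\theta$ is uniquely ergodic for $\lambda$-almost every $\theta$.
\end{thm}

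The surface $A\omega$ is obtained by composing the charts of $\omega$ with $A$. It has the same underlying space $X$ and the same measure $\mu$. In the new charts $F_{\theta,\omega}$ has velocity $A\theta$, so
\begin{equation}\label{eq:speed}
F^t_{A\theta/|A\theta|,\,A\omega}=F^{t/|A\theta|}_{\theta,\omega}.
\end{equation}

The next lemma is the usual description of unique ergodicity by uniform averages \cite{Ox}. We include a proof because of the cone points. It is needed only for measurability and for Section \ref{sec:reduction}.

\begin{lem}\label{lem:uniform}
Let $G=F_{\theta_1}\times\dots\times F_{\theta_k}$, where no $\theta_i$ is the direction of a saddle connection. Then $G$ is uniquely ergodic if and only if, for every $h\in C(X^k)$,
$$D_T(h):=\sup_z\Big|\frac1T\int_0^Th(G^tz)\,dt-\int h\,d\mu^k\Big|\longrightarrow0\quad\text{as }T\to\infty.$$
The supremum is over all $z$ whose orbit is defined on $[0,T]$.
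\end{lem}

\begin{proof}
For sufficiency, integrate against an invariant measure. For necessity, it is enough to show that any weak-$*$ limit $m$ of uniform measures on longer and longer orbit segments is an invariant measure of $G$.

Fix $t>0$. The map $G^t$ is a homeomorphism from its open domain $U$ onto an open set $V$. If $u\in C_c(V)$, then $u\circ G^t$, extended by zero, is continuous. The integrals of $u$ and $u\circ G^t$ along an orbit segment differ by at most $2t\sup|u|$. Hence $m(G^tB)=m(B)$ for all Borel $B\subset U$. The same holds for each marginal $m_i$ and $F^t_{\theta_i}$.

It remains to check that $m_i$ vanishes on $\Sigma$ and on the separatrices. A long geodesic spends a proportion $O(\epsilon)$ of its time within $\epsilon$ of $\Sigma$, so $m_i(\Sigma)=0$. A separatrix is an infinite ray, hence a union of infinitely many disjoint unit segments of equal $m_i$-measure. So it is null too.
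\end{proof}

It follows that the set
$$\mathcal U_k=\{(\omega,\theta_1,\dots,\theta_k):\text{no $\theta_i$ is a saddle connection direction, $G$ is uniquely ergodic}\}$$
is Borel. Indeed, identify nearby surfaces of a stratum with $X$ by piecewise affine homeomorphisms that vary continuously. Then $D_T(h)$ is lower semicontinuous in $(\omega,\theta_1,\dots,\theta_k)$, and it suffices to test integer $T$ and countably many $h$. Having a saddle connection in a given direction is also a Borel condition.

\subsection{Spectral theory}
For a flow $S$ preserving $\nu$, the spectral theorem gives orthogonal projections $P(B)$ of $L^2(\nu)$, for Borel $B\subset\R$, such that
$$\langle f\circ S^t,g\rangle=\int_\R e^{it\xi}\,d\sigma_{f,g}(\xi),\qquad\text{where }\sigma_{f,g}(B)=\langle P(B)f,g\rangle.$$
The \emph{spectral measure} of $f$ is $\sigma_f=\sigma_{f,f}$, so $\sigma_f(B)=\|P(B)f\|^2$. We use four standard facts.
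\begin{enumerate}
\item[(S1)] For fixed $B$, the functions $f$ with $\sigma_f(B)=0$ form a closed subspace.
\item[(S2)] If $\sigma_f(B)=0$ or $\sigma_g(B)=0$, then $\sigma_{f,g}(B)=0$.
\item[(S3)] If $f$ has eigenvalue $\alpha$, meaning $f\circ S^t=e^{i\alpha t}f$, then $\sigma_f=\|f\|^2\delta_\alpha$. If $S$ is ergodic, then $\sigma_f(\{0\})=|\int f\,d\nu|^2$ for all $f$.
\item[(S4)] The product of two ergodic flows with no common nonzero eigenvalue is ergodic for the product measure.
\end{enumerate}

\subsection{Joinings}
Let $F$ preserve $\mu$ and $S$ preserve $\nu$. A \emph{joining} is an $(F\times S)$-invariant measure with marginals $\mu$ and $\nu$. The flows are \emph{disjoint} if there is no joining besides $\mu\times\nu$. When both flows are ergodic, the ergodic components of a joining are joinings, so it is enough to examine ergodic joinings. When both are uniquely ergodic, every invariant probability measure of $F\times S$ is a joining, so disjointness is equivalent to unique ergodicity of $F\times S$.

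\section{Theorem \ref{thm:main} implies Theorem \ref{thm:circles}}\label{sec:reduction}

\begin{proof}[Proof of Theorem \ref{thm:circles}]
Take a surface with property (P) and a point $p$. For real $h\in C(X)$ of mean zero, put $C_t(h)=\int h(F_\theta^tp)\,d\lambda(\theta)$. Then
$$\frac1T\int_0^TC_t(h)^2\,dt=\iint\Big(\frac1T\int_0^Th(F^t_\theta p)\,h(F^t_\phi p)\,dt\Big)\,d\lambda(\theta)\,d\lambda(\phi).$$
For almost every $(\theta,\phi)$ the inner average tends to 0, by Lemma \ref{lem:uniform} applied to $h\otimes h$ and the point $(F^1_\theta p,F^1_\phi p)$. By bounded convergence the left side tends to 0.

Choose $h_1,h_2,\dots$ dense in the unit ball of the real continuous functions of mean zero. The bounded nonnegative function $b(t)=\sum_j2^{-j}C_t(h_j)^2$ has averages over $[0,T]$ tending to 0. By the Koopman--von Neumann lemma, $b(t)\to0$ along a set $G_p$ of density 1. Along $G_p$ we get $C_t(h_j)\to0$ for all $j$, and so $C_t(h)\to0$ for every continuous $h$ of mean zero.
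\end{proof}

For Corollary \ref{cor:dense}, cover $X$ by finitely many balls of radius $\epsilon/2$ and apply Theorem \ref{thm:circles} to a bump function in each. For Corollary \ref{cor:iso}, note that (P) with $k=2$ says the following: after almost any rotation of the surface, the vertical flow is disjoint from the flow in almost every direction. The measure on moduli space is rotation invariant, so by Fubini's theorem almost every surface has this property. Disjoint flows on $(X,\mu)$ are not isomorphic, since the graph of an isomorphism carries a joining other than $\mu\times\mu$.

\section{Disjointness criterion}\label{sec:criterion}

In this section $F$ and $S$ are flows on compact metric spaces $X$ and $Y$, preserving $\mu$ and $\nu$.

\begin{defin}
The flow $F$ is \emph{partially rigid} if there are $c>0$, times $t_n\to\infty$ and Borel sets $R_n$ with $\mu(R_n)\geq c$ and $\sup_{x\in R_n}d(F^{t_n}x,x)\to0$.
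\end{defin}

\begin{defin}
Let $N\subset\R$ be a Borel set of Lebesgue measure zero. It is a \emph{singular set} for $F$ if $\sigma_f$ is absolutely continuous on $\R\setminus N$ for every $f\in L^2(\mu)$. We say that $S$ \emph{avoids} $N$ if $\sigma_g(N)=0$ for every $g\in L^2(\nu)$ of mean zero.
\end{defin}

Every flow has a singular set. Indeed, take a dense sequence $(f_j)$ in $L^2(\mu)$ and a null set $N$ carrying the singular parts of all the $\sigma_{f_j}$. If $B$ is null, then $\sigma_f(B\setminus N)=0$ for $f=f_j$, and so for all $f$ by (S1).

\begin{prop}\label{prop:criterion}
Let $F$ be ergodic and partially rigid, with singular set $N$. Every flow $S$ that avoids $N$ is disjoint from $F$.
\end{prop}

\begin{proof}
\textit{Step 1: $\mu\times\nu$ is ergodic.}
By (S3), $N$ contains all eigenvalues of $F$, including 0, while $S$ has no mean zero eigenfunction with eigenvalue in $N$. So $S$ is ergodic and (S4) applies.

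\smallskip\noindent
\textit{Step 2: for every joining $J$, we have $(F^t\times \mathrm{Id})_*J\to\mu\times\nu$ weak-$*$ as $t\to\infty$.}
All these measures have first marginal $\mu$. By the Stone--Weierstrass theorem, it is therefore enough to show that
$$\int f(F^tx)\,g(y)\,dJ(x,y)\longrightarrow0$$
for real $f\in C(X)$ and $g\in C(Y)$ with $\int g\,d\nu=0$. Regard $f$ and $g$ as elements of $L^2(J)$, on which $F\times S$ acts. This does not change $\sigma_f$ or $\sigma_g$, and the integral above equals $\int e^{it\xi}\,d\sigma_{f,g}(\xi)$. If $B$ is Lebesgue null, then $\sigma_f(B\setminus N)=0$ and $\sigma_g(B\cap N)=0$, so $\sigma_{f,g}(B)=0$ by (S2). Thus $\sigma_{f,g}$ is absolutely continuous, and the Riemann--Lebesgue lemma gives the claim.

\smallskip\noindent
\textit{Step 3: every ergodic joining $J$ equals $\mu\times\nu$.}
Let $J_n$ be the restriction of $J$ to $R_n\times Y$. After passing to a subsequence, $J_n$ converges weak-$*$ to a measure $J'\leq J$ of mass at least $c$. On $R_n\times Y$ the map $F^{t_n}\times\mathrm{Id}$ moves points by a distance that tends to 0 uniformly. Hence, by Step 2,
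$$J'=\lim_n\,(F^{t_n}\times\mathrm{Id})_*J_n\leq\lim_n\,(F^{t_n}\times\mathrm{Id})_*J=\mu\times\nu.$$
So the ergodic measures $J$ and $\mu\times\nu$ both dominate the nonzero measure $J'$. Distinct ergodic measures are mutually singular, so $J=\mu\times\nu$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Changing the speeds}
Fix $\omega$ and pairwise non-parallel directions $\theta_1,\dots,\theta_k$, with $k\geq2$. For $A\in\SL$ and $\xi\in\R^{k-1}$ put
$$a_i(A)=\frac{|A\theta_k|}{|A\theta_i|},\qquad S_A^t=F_{\theta_1}^{a_1(A)t}\times\dots\times F_{\theta_{k-1}}^{a_{k-1}(A)t},\qquad\varphi_\xi(A)=\sum_{i<k}\xi_i\,a_i(A).$$
By \eqref{eq:speed}, the product in Theorem \ref{thm:fixed} becomes $S_A\times F_{\theta_k}$ when time is multiplied by the constant $|A\theta_k|$. The last factor does not depend on $A$.

\begin{lem}\label{lem:null}
If $\xi\neq0$ and $N\subset\R$ is Lebesgue null, then $\varphi_\xi^{-1}(N)$ is Haar null.
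\end{lem}

\begin{proof}
Suppose that $\varphi_\xi$ is a constant $b$. Then
$$\sum_{i<k}\frac{\xi_i}{|A\theta_i|}=\frac b{|A\theta_k|}\qquad\text{for all }A.$$
Pick $j$ with $\xi_j\neq0$. Let $A$ multiply $\theta_j$ by $\epsilon$ and the perpendicular direction by $1/\epsilon$. As $\epsilon\to0$, the $j$th term is unbounded and all the other terms tend to 0, which is impossible.

So $\varphi_\xi$ is a nonconstant real analytic function on the connected manifold $\SL$, and its critical points form a null set. Near any other point, $\varphi_\xi$ is one of the coordinates of a smooth chart, and in that chart $\varphi_\xi^{-1}(N)$ is null.
\end{proof}

\begin{lem}\label{lem:avoid}
Suppose that $F_{\theta_1},\dots,F_{\theta_{k-1}}$ are ergodic, and let $N\subset\R$ be a Lebesgue null Borel set. Then $S_A$, with the measure $\mu^{k-1}$, avoids $N$ for almost every $A$.
\end{lem}

\begin{proof}
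Fix an orthonormal basis of $L^2(\mu)$ containing the constant 1. Consider the countably many products $g=g_1\otimes\dots\otimes g_{k-1}$ of basis elements, not all equal to 1. They form an orthonormal basis of the mean zero functions in $L^2(\mu^{k-1})$. By (S1) it suffices to treat one such $g$.

Let $\tau=\sigma_{g_1}\times\dots\times\sigma_{g_{k-1}}$, where $\sigma_{g_i}$ is taken for the flow $F_{\theta_i}$. Some $g_i$ has mean zero, so $\tau(\{0\})=0$ by (S3). We have
$$\langle g\circ S_A^t,g\rangle=\prod_{i<k}\int e^{it\,a_i(A)\xi_i}\,d\sigma_{g_i}(\xi_i)=\int e^{it\varphi_\xi(A)}\,d\tau(\xi).$$
Hence the spectral measure $\sigma_g^A$ of $g$ for $S_A$ is the image of $\tau$ under $\xi\mapsto\varphi_\xi(A)$. By Fubini's theorem and Lemma \ref{lem:null},
\[\int_{\SL}\sigma_g^A(N)\,dA=\int_{\R^{k-1}\setminus\{0\}}\mathrm{Haar}\big(\varphi_\xi^{-1}(N)\big)\,d\tau(\xi)=0.\qedhere\]
\end{proof}

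\subsection{Completion of the proof}
The last ingredient is proved in Appendix \ref{app:rigid}.

\begin{thm}[after Katok \cite{Ka}]\label{thm:rigid}
Every ergodic directional flow on a translation surface is partially rigid.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
We induct on $k$. A constant change of time does not affect unique ergodicity, so \eqref{eq:speed} settles the case $k=1$. Let $k\geq2$, and let $N$ be a singular set for $F_{\theta_k}$. For almost every $A$, the flow $S_A$ is uniquely ergodic by the induction hypothesis, and it avoids $N$ by Lemma \ref{lem:avoid}. By Theorem \ref{thm:rigid} and Proposition \ref{prop:criterion}, it is then disjoint from $F_{\theta_k}$. So $S_A\times F_{\theta_k}$ is uniquely ergodic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\omega$ and $k$. By Theorem \ref{thm:kms}, almost every $(\theta_1,\dots,\theta_k)$ satisfies the hypotheses of Theorem \ref{thm:fixed} and contains no saddle connection direction. For such a tuple,
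$$\Big(A\omega,\frac{A\theta_1}{|A\theta_1|},\dots,\frac{A\theta_k}{|A\theta_k|}\Big)\in\mathcal U_k$$
for almost every $A$. Since $\mathcal U_k$ is Borel, Fubini's theorem shows that for almost every $A$ this holds for almost every tuple. The map $\theta\mapsto A\theta/|A\theta|$ is a diffeomorphism of $S^1$, so it preserves null sets. Intersecting over $k$, we find that $A\omega$ has (P) for almost every $A$.

The set $Z$ of surfaces without (P) is Borel, because the sets $\mathcal U_k$ are. Let $m$ be an $\SL$-invariant probability measure on moduli space, and let $\eta$ be a probability measure on $\SL$ equivalent to Haar measure. Then
\[m(Z)=\int m(A^{-1}Z)\,d\eta(A)=\int\eta(\{A:A\omega\in Z\})\,dm(\omega)=0.\qedhere\]
\end{proof}

\appendix

\section{Proof of Theorem \ref{thm:rigid}}\label{app:rigid}

The argument is Katok's: take a first return map twice. Write $F=F_\theta$. A \emph{transversal} is an open segment perpendicular to $\theta$ whose closure is an embedded segment disjoint from $\Sigma$. Let $r$ be the number of incoming separatrices plus 3. We recall the standard description of first returns.

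\begin{lem}\label{lem:return}
Up to finitely many points, a transversal $I$ is a disjoint union of at most $r$ open intervals $I_j$, each of which moves by translation until it first returns to $I$, all at once, at a time $h_j$.
\end{lem}

\begin{proof}
Cut $I$ at the points whose forward orbit reaches $\Sigma$ or an endpoint of $I$ before returning to $I$. Each incoming separatrix and each endpoint accounts for at most one cut, so there are at most $r$ pieces. A piece moves by translation until it meets $\Sigma\cup\overline I$, which must happen because the area is finite. By the choice of cuts, at that time it contains neither a cone point nor an endpoint of $I$. So it lies in $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Take a transversal $I$ of length $\epsilon$. By ergodicity, the rectangles $\{F^sy:y\in I_j,\ 0\leq s<h_j\}$ cover $X$ up to a null set. So one of them has area $|I_j|h_j\geq1/r$.

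Now apply Lemma \ref{lem:return} to the transversal $I_j$. It gives an interval $K\subset I_j$ with $|K|\geq|I_j|/r$ and a time $t\geq h_j\geq1/(r\epsilon)$ with $F^tK\subset I_j$. The rectangle
$$R=\{F^sy:y\in K,\ 0\leq s<h_j\}$$
has area $|K|h_j\geq1/r^2$. If $x=F^sy\in R$, then $x$ and $F^tx=F^s(F^ty)$ both lie on the segment $F^sI_j$, so $d(F^tx,x)\leq\epsilon$. Letting $\epsilon\to0$ gives partial rigidity with $c=1/r^2$.
\end{proof}

\section{Open questions}

Chaika and Hubert ask whether every surface is weakly illuminated by circles. Our argument does not decide this, since it needs to vary $A$. For non-arithmetic Veech surfaces, disjointness in almost every pair of directions is proved in Chaika's appendix to \cite{BFC}. Proposition \ref{prop:criterion} suggests a purely spectral approach to the general case.

\begin{ques}
Let $\omega$ be any translation surface and $N\subset\R$ any Lebesgue null Borel set. Does $F_\theta$ avoid $N$ for almost every $\theta$?
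\end{ques}

A positive answer would give the case $k=2$ of (P) on every surface, and that is the only case used in Section \ref{sec:reduction}.

\end{document}
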